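\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\odd}{odd}
\newcommand{\E}{\mathbb{E}}
\newcommand{\near}{\mathcal{N}}
\newcommand{\clique}{\textnormal{\textsf{Congested-Clique}}\xspace}

\title{Constant-Approximate Transshipment\\ in $O(\log\log\log n)$ Rounds in Congested Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized \clique algorithm that computes an $O(1)$-approximate transport plan for the transshipment problem on weighted undirected graphs in $O(\log\log\log n)$ rounds. Transshipment, also called optimal transport or earth mover's distance, generalizes both shortest paths and metric bipartite matching.

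The fastest known constant-factor algorithms took $\poly(\log n)$ rounds (Becker, Forster, Karrenbauer, and Lenzen, DISC 2017 \& SIAM Journal on Computing 2021). A triple-logarithmic bound was known for the much simpler task of estimating distances (Bui, Chandra, Chang, Dory, and Leitersdorf, PODC 2024).

Our result is a reduction, and almost all of its rounds go into estimating distances. For an arbitrary metric given by its distance matrix, we obtain an $O(1)$-approximate optimal transport plan in $O(1)$ rounds with $O(\log^2 n)$-bit messages, and hence in $O(1)$ rounds of MPC with near-linear memory per machine. The same bounds hold for non-bipartite minimum-weight perfect matching.

The main new tool is a sparsifier for Lipschitz functions. Every $n$-node graph $\Gamma$ has a near-linear-size graph $H\subseteq\Gamma^3$ such that each bounded function that is $1$-Lipschitz on $H$ is $10$-Lipschitz on all but $\varepsilon n$ edges of $\Gamma$. A spanner of this size may need stretch $\Omega(\log n/\log\log n)$.
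\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

In the \emph{transshipment} problem, every node of a weighted undirected graph has a supply of, or a demand for, a single good. Moving one unit from $u$ to $v$ costs the distance between them, and all demands must be met at minimum total cost. With one source and one sink, the optimum is a shortest-path distance. With unit supplies and demands, it is a minimum-cost bipartite matching. Transshipment is also the engine of most recent parallel and distributed algorithms for $(1+\varepsilon)$-approximate shortest paths~\cite{BFKL,Li,ASZ,RGHZL}.

We consider the problem in the \clique model~\cite{LPPP}, where $n$ nodes work in synchronous rounds and every pair can exchange $O(\log n)$ bits per round. A node starts with its incident edges and its own supply or demand. The nodes must find a \emph{transport plan}, which says how much each source ships to each sink, and an estimate of its cost.

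\subsection{Prior Work}

Approximate distances can be computed very quickly in this model. For all-pairs shortest paths (APSP), Censor-Hillel, Dory, Korhonen, and Leitersdorf~\cite{CDKL} obtained a constant approximation in $\poly(\log n)$ rounds. Dory and Parter~\cite{DP} reached $\poly(\log\log n)$ rounds on unweighted graphs. Bui, Chandra, Chang, Dory, and Leitersdorf~\cite{BCCDL} then reached $O(\log\log\log n)$ rounds on weighted graphs, and their algorithm has since been derandomized~\cite{CDMV}.

Transshipment has not shared in this progress. Becker, Forster, Karrenbauer, and Lenzen~\cite{BFKL} compute a $(1+\varepsilon)$-approximation in $\varepsilon^{-2}\poly(\log n)$ rounds by gradient descent. Other first-order methods~\cite{Sherman,Li,ASZ,RGHZL,GKZ} also use at least polylogarithmically many iterations. Alternatively, one node can solve the problem on a linear-size spanner~\cite{CZ}, which takes $O(1)$ rounds and loses a factor $O(\log n)$. Spanners cannot do much better: graphs of high girth force stretch $\Omega(\log n/\log\log n)$ at size $n\poly(\log n)$~\cite{ADDJS}.

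\begin{question}\label{q:graph}
Can transshipment be approximated within a constant factor as fast as distances can, or even in $o(\log n)$ rounds?
\end{question}

The difficulty remains when all distances are given for free, since the $n^2$ costs do not fit at one node. In the Massively Parallel Computation (MPC) model, constant-round algorithms are known for special metrics. They give a $(1+\varepsilon)$-approximation of the cost in Euclidean spaces of constant dimension~\cite{ANOY} and a logarithmic approximation in doubling metrics~\cite{BFOSS}. For non-bipartite matching, the primal-dual method of Goemans and Williamson~\cite{GW} has distributed implementations with logarithmically many phases~\cite{CML}.

\begin{question}\label{q:metric}
Can optimal transport and minimum-weight perfect matching in an arbitrary metric be approximated within a constant factor in $O(1)$ rounds, with near-linear memory per machine?
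\end{question}

\subsection{Our Contribution}

We answer both questions affirmatively. All round bounds below hold in the worst case. The guarantees on the output hold \emph{with high probability} (w.h.p.), meaning with probability $1-n^{-c}$ for any desired constant $c$.

\begin{theorem}[Transshipment approximation]\label{thm:main}
In a weighted undirected graph, an $O(1)$-approximate transport plan and an $O(1)$-approximation of the optimal cost can be computed w.h.p.\ in $O(\log\log\log n)$ rounds in the \clique model.
\end{theorem}

To our knowledge, this is the first constant approximation in $o(\log n)$ rounds. The round complexity equals the best one known for a single source and a single sink. The theorem follows by applying the next reduction to the distance estimates of~\cite{BCCDL}. Here $\log^{(j)}$ is the $j$-fold iterated logarithm, and $\clique[B]$ is the model with $O(B)$-bit messages.

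\begin{theorem}[From distances to transport]\label{thm:reduction}
Suppose that an $a$-approximation of APSP is given. A transport plan and a cost estimate can be computed w.h.p.\ with either of the following guarantees.
\begin{itemize}
\item Approximation factor $O(a^{29})$, in $O(1)$ rounds of $\clique[\log^2 n]$.
\item For any constant integer $j\ge1$, approximation factor $O(a^{7j+22})$, in $O(\log^{(j)}n)$ rounds of the standard \clique model.
\end{itemize}
\end{theorem}

For a metric given by its distance matrix we have $a=1$. If each node is viewed as a machine, the first item is then an $O(1)$-round MPC algorithm with $\tilde O(n)$ memory per machine and total memory near-linear in the input size. Our method also covers matchings in which the points have no prescribed sides.

\begin{theorem}[Perfect matching approximation]\label{thm:matching}
Theorems~\ref{thm:main} and~\ref{thm:reduction} also hold for the problem of pairing up a given even set of nodes at minimum total distance (the minimum $T$-join problem).
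\end{theorem}

For transshipment, we get around the spanner lower bound by the following structural result. The graph $\Gamma^3$ joins distinct nodes at distance at most $3$ in $\Gamma$.

\begin{theorem}[Lipschitz sparsifiers]\label{thm:sparsifier}
Let $\Gamma$ be an unweighted graph on $n$ nodes, let $R\ge2$ be an integer, and let $0<\varepsilon\le1$. There is a graph $H\subseteq\Gamma^3$ with $O(n\,\varepsilon^{-4}\log^4R)$ edges and the following property. If $\phi\colon V(\Gamma)\to[-R,R]$ changes by at most $1$ across every edge of $H$, then it changes by more than $10$ across at most $\varepsilon n$ edges of $\Gamma$.
\end{theorem}

The number of exceptions is $\varepsilon n$ however many edges $\Gamma$ has, and one graph $H$ works for all $\phi$.

\paragraph{Limitations.} We do not settle the question of~\cite{BCCDL} whether weighted APSP has an $O(1)$-approximation in $O(1)$ rounds. Our approximation constants are very large, whereas~\cite{BFKL} achieves $1+\varepsilon$. Finally, since we only use distance estimates, our plans list source--sink pairs and amounts, and not the paths that join them.

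\section{Preliminaries}

\paragraph{The congested clique model.} A \emph{word} has $O(\log n)$ bits, and local computation is free. The input graph $G=(V,E)$ is connected and has positive integer weights bounded by $\poly(n)$. Its shortest-path metric is $d$. We assume that $n$ is sufficiently large. The closed neighborhood of a node $v$ in a graph $\Gamma$ is written $\Gamma[v]$.

An \emph{$a$-approximation of APSP} is a function $\delta$ with $d\le\delta\le a\cdot d$, where node $v$ knows $\delta(v,\cdot)$. We take $a\le\poly(n)$ to be a known positive integer. Replacing $\delta(u,v)$ by $\lfloor\min\{\delta(u,v),\delta(v,u)\}\rfloor$ makes $\delta$ symmetric and integral. It need not satisfy the triangle inequality.

\subsection{Flow Terminology}

A \emph{demand} is a vector $b\in\mathbb Z^V$ with polynomially bounded entries that sum to zero. Positive entries are supplies. A \emph{flow} is a function $f\colon V\times V\to\mathbb Z_{\ge0}$, and its \emph{pairs} are those with $f(u,v)>0$. Define
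\[
\partial f(v)=\sum_u\bigl(f(v,u)-f(u,v)\bigr),\qquad \cost(f)=\sum_{u,v}f(u,v)\,d(u,v),
\]
and define $\cost_\delta(f)\ge\cost(f)$ in the same way with $\delta$ in place of $d$. Let $\OPT(b)$ be the least cost of a flow with $\partial f=b$. This is also the least cost of routing $b$ along the edges of $G$. A \emph{plan} for $b$ is a flow with $\partial f=b$ in which every pair $(u,v)$ has $b(u)>0>b(v)$.

\begin{claim}\label{cl:flows}
\textup{(a)} A flow $f$ with $s$ pairs can be turned, without knowledge of $d$, into a plan for $\partial f$ with at most $s+n$ pairs and cost at most $\cost(f)$.
\textup{(b)} For every demand $b$ and flow $f$, we have $\OPT(b-\partial f)\le\OPT(b)+\cost(f)$.
\end{claim}
\begin{proof}
For (a), repeatedly take a path of $f$ from a node with remaining supply to a node with remaining demand. Remove as much flow from it as possible, and ship this amount directly. Each step exhausts a pair or a node, and the triangle inequality bounds the cost. For (b), add the reverse of $f$ to an optimal flow for $b$.
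\end{proof}

\subsection{Nearest Terminals}\label{sec:nearest}

Our algorithm runs in stages. A stage has a set $S$ of $m$ \emph{terminals}, known to all nodes, and a demand $b$ that vanishes outside $S$. It also has an integer parameter $k$ with $2\le k\le\min\{m,\lceil n^{1/3}\rceil\}$. We use the following notation throughout.
\begin{itemize}
\item $L=\lceil\log_2k\rceil+1$.
\item For $v\in S$, the set $N_k(v)$ consists of the $k$ terminals closest to $v$ under $\delta$, with ties broken by identifier. It contains $v$.
\item $\rho(v)$ and $r(v)$ are the $k$th smallest values of $\delta(v,\cdot)$ and of $d(v,\cdot)$ on $S$, respectively. Both are at least $1$. Node $v$ knows $\rho(v)$, while $r(v)$ appears only in the analysis.
\item The \emph{near graph} $\near$ joins distinct terminals $u,v$ if $\delta(u,v)<\min\{\rho(u),\rho(v)\}$.
\item The \emph{mass} of a demand $y$ on $S$ is $M(y)=\sum_{v\in S}\rho(v)\,|y(v)|$.
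\end{itemize}

\begin{claim}\label{cl:near}
The following hold for all $u,v\in S$.
\begin{enumerate}
\item[\textup{(a)}] $r(v)\le\rho(v)\le a\,r(v)$ and $|r(u)-r(v)|\le d(u,v)$. Hence $\rho(v)\le a\,(\rho(u)+d(u,v))$.
\item[\textup{(b)}] $|\near[v]|\le k$.
\item[\textup{(c)}] If $d(u,v)<r(u)/(2a)$, then $v\in\near[u]$.
\end{enumerate}
\end{claim}
\begin{proof}
Part (a) follows from $d\le\delta\le ad$ and the triangle inequality. Part (b) holds because $\near[v]\subseteq N_k(v)$. In (c), we have $\delta(u,v)<r(u)/2$ and $r(v)>r(u)/2$, so $\delta(u,v)$ is below both $\rho(u)$ and $\rho(v)$.
\end{proof}

\subsection{Useful Tools}

We use two earlier results as black boxes.

\begin{theorem}[{\cite[Theorem 1.1]{BCCDL}}]\label{thm:apsp}
For constant $\varepsilon>0$, there is an $O(\log\log\log n)$-round \clique algorithm that w.h.p.\ gives a $(7^4+\varepsilon)$-approximation of APSP in a weighted undirected graph.
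\end{theorem}

\begin{lemma}[\cite{Lenzen}]\label{lem:routing}
If every node is the source and the destination of $O(n)$ words, then all these words can be delivered in $O(1)$ rounds.
\end{lemma}

To amplify the success probability, we run $O(\log n)$ copies of our algorithm at once. Each copy has its own \emph{coordinator} node. A \emph{light step} of a copy is one of the following.
\begin{enumerate}
\item Every node sends $O(1)$ bits to every other node.
\item Every terminal exchanges $O(k^2L)$ words in total with its neighbors in $\near$.
\item The coordinator exchanges $O(n)$ words in total, and $O(\sqrt n)$ words with any one node.
\end{enumerate}
Since $k^2L\log n=O(n)$, Lemma~\ref{lem:routing} lets all copies perform one light step each in $O(1)$ rounds. The near graph is built in one light step, in which each terminal $v$ tells each terminal $u$ whether $\delta(u,v)<\rho(v)$.

\section{Technical Overview}

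Once only $\sqrt n$ terminals remain, a single node can learn all distances between them and finish the job. We therefore commit to partial flows that leave fewer and fewer terminals. Each commitment may multiply the remaining optimum by a constant (Claim~\ref{cl:flows}(b)), the effect that also spoils greedy matching~\cite{RT}. So we can afford only a constant number of commitments. The next lemma makes enough progress in each of them.

\begin{lemma}[Terminal reduction]\label{lem:stage}
In the setting of Section~\ref{sec:nearest}, there is an algorithm that either aborts or gives the coordinator a flow $f$ with at most $3m$ pairs and a set $T\subseteq S$, such that $|T|\le20m/\sqrt k$ and $b-\partial f$ vanishes outside $T$. With probability at least $1/2$, it does not abort and
\[
\cost_\delta(f)=O(a^7)\cdot\OPT(b).
\]
It uses $O(1)$ light steps, together with one batch of $O(1+mL^9/n)$ light steps that do not depend on each other.
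\end{lemma}

The point is the gap between $L^9=\poly(\log k)$ and $\sqrt k$. If the coordinator has room for $K$ words per terminal, then after one stage it has room for $2^{K^{\Omega(1)}}$ words per terminal.

\subsection{Building Blocks}

As in the skeleton graphs of~\cite{BCCDL}, the new terminals form a hitting set for the sets $N_k(v)$. Moving a demand $y$ onto this set costs at most $M(y)$. However, $M(b)$ can be polynomially larger than $\OPT(b)$, because most units may have a partner much closer than $\rho$. We bring the mass down to $O(\OPT(b))$ in two steps. In this discussion, think of $a$ as a constant.

\paragraph{Mass reduction (Section~\ref{sec:mass}).} We partition the terminals at random into clusters of size at most $k$, so that a pair at distance $x$ is separated with probability $O(Lx/\rho)$. Each cluster solves its own instance, with a penalty of $\rho(v)/L$ for every unit left at $v$. The penalty is chosen so that separating a pair costs $O(x)$ in expectation.

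\begin{lemma}[Mass reduction]\label{lem:mass}
In $O(1)$ light steps, the coordinator can obtain a flow $f_1$ on $S$ with at most $m$ pairs such that $y=b-\partial f_1$ satisfies
\[
\E\bigl[\cost_\delta(f_1)+M(y)/L\bigr]=O(a^4)\cdot\OPT(b).
\]
\end{lemma}

\paragraph{Lipschitz sparsifiers (Section~\ref{sec:sparsifier}).} The mass is now too large only by a factor $O(L)$. Thus we can afford to mishandle a $1/L$ fraction of it. The coordinator routes $y$ optimally in a sparse graph $H$, this time with the full penalty $\rho(v)$. The graph $H$ may stretch almost every pair of the optimal plan badly. Nevertheless, it can route $y$ cheaply by pairing the sources and sinks differently.

We prove this through duality. A dual solution is a function $\phi$ that is Lipschitz on $H$, and it suffices that $\phi$ be $O(1)$-Lipschitz on most pairs of the optimal plan. This is what the following weighted form of Theorem~\ref{thm:sparsifier} provides.

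Let $\Gamma$ be a graph on a set $X$ with positive integer node weights $t$. Write $t(A)=\sum_{v\in A}t(v)$, and give an edge $uv$ the weight $t(u)t(v)$. For a graph $H$ on $X$, call $\phi\colon X\to[-R,R]$ \emph{admissible} if it changes by at most $1$ across each edge of $H$. Let $\viol(H)$ be the maximum, over admissible $\phi$, of the total weight of the edges $uv$ of $\Gamma$ with $|\phi(u)-\phi(v)|>10$.

\begin{lemma}[Lipschitz sparsifiers, full version]\label{lem:sparsifier}
Let $R\ge2$ be an integer, let $0<\varepsilon\le1$, and let $\Gamma'\supseteq\Gamma^3$ be a graph on $X$. There is a random graph $H\subseteq\Gamma'$ with
\[
\E\,|E(H)|=O\bigl(t(X)\,\varepsilon^{-4}\log^4R\bigr)\qquad\text{and}\qquad\E[\viol(H)]\le\varepsilon\,t(X).
\]
\end{lemma}

\subsection{Transshipment in \texorpdfstring{$O(\log\log\log n)$}{O(log log log n)} Rounds}

The whole algorithm has the following form.
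\begin{enumerate}
\item Compute an $O(1)$-approximation of APSP by Theorem~\ref{thm:apsp}.
\item Apply Lemma~\ref{lem:stage} with $k=\poly(\log\log\log n)$, then with $k=\poly(\log\log n)$, and then with $k=\poly(\log n)$. Only the first application takes more than $O(1)$ rounds.
\item Apply Lemma~\ref{lem:stage} three times with $k=\lceil n^{1/3}\rceil$.
\item Solve the remaining instance, which has at most $\sqrt n$ terminals, at the coordinator.
\end{enumerate}

\section{Mass Reduction}\label{sec:mass}

This section proves Lemma~\ref{lem:mass}. The partition is a version of the one by C\u{a}linescu, Karloff, and Rabani~\cite{CKR}, and the telescoping analysis follows Mendel and Naor~\cite{MN}. We adapt it to radii that vary between centers and to estimates $\delta$ that do not form a metric.

\subsection{Algorithm Description}

\begin{enumerate}
\item Every terminal $c$ considers the complete graph on $\near[c]$ with weights $\delta$. Let $d_c(v)\ge d(c,v)$ be the distance from $c$ to $v$ in this graph. Put $R_c=\rho(c)/(4a^2)$ and
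\[
g_c(v)=\begin{cases}\max\{0,\,1-d_c(v)/R_c\}&\text{if }v\in\near[c],\\0&\text{otherwise.}\end{cases}
\]
\item The coordinator draws a uniform $\theta\in[0,1)$ and a uniformly random order of $S$. Each terminal $v$ joins the cluster of the first $c$ with $g_c(v)>\theta$. Such a $c$ exists because $g_v(v)=1$.
\item A \emph{partial plan} in a cluster $C$ is a flow from the sources in $C$ to the sinks in $C$ that ships at most $|b(v)|$ units from or to each $v$. The center of $C$ finds a partial plan $f_C$ minimizing
\begin{equation}\label{eq:local}
\cost_\delta(f_C)+\frac1L\sum_{v\in C}\rho(v)\,|b(v)-\partial f_C(v)|.
\end{equation}
The output is $f_1=\sum_Cf_C$.
\end{enumerate}

We choose each $f_C$ so that its pairs form a forest. This is possible because the pairs form a bipartite graph. Around any cycle we can alternately raise and lower the flow, in a direction that does not increase $\cost_\delta$, until a pair disappears. Hence $f_1$ has at most $m$ pairs.

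\subsection{Complexity}

Each $c$ sends the list $\near[c]$ to its neighbors. Each neighbor $u$ returns $b(u)$, $\rho(u)$, and its $\delta$-values to the listed nodes. By Claim~\ref{cl:near}(b), this is $O(k^2)$ words per terminal.

The coordinator learns every $\rho(c)$ and sends $c$ its position in the order and the integer $\lfloor\theta\rho(c)\rfloor$. Since $\rho(c)g_c(v)$ is an integer, $c$ can decide whether $g_c(v)>\theta$. Two more exchanges along $\near$ form the clusters. Finally, the centers send their flows to the coordinator, which tells each $v$ the value $y(v)$. This makes $O(1)$ light steps.

\subsection{Correctness}

Fix distinct terminals $u$ and $v$. Let $r_0=\min\{r(u),r(v)\}$ and $\eta=6a^3d(u,v)/r_0$.

\begin{claim}\label{cl:bump}
For every terminal $c$, we have $|g_c(u)-g_c(v)|\le\eta$.
\end{claim}
\begin{proof}
By symmetry, assume $g_c(u)>g_c(v)$. Then $u\in\near[c]$ and $d(c,u)<R_c\le r(c)/(4a)$. We first show that
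\begin{equation}\label{eq:bump}
g_c(u)-g_c(v)\le a\,d(u,v)/R_c.
\end{equation}
If $v\in\near[c]$, this follows from $|d_c(u)-d_c(v)|\le\delta(u,v)\le a\,d(u,v)$. Otherwise, Claim~\ref{cl:near}(c) gives $d(c,v)\ge r(c)/(2a)\ge2R_c$. Then $d(u,v)>R_c$, so the right side of~\eqref{eq:bump} exceeds $1$.

Next, $r(u)\le r(c)+d(c,u)\le\frac32r(c)$. Therefore $R_c\ge r(c)/(4a^2)\ge r_0/(6a^2)$, and the claim follows from~\eqref{eq:bump}.
\end{proof}

\begin{claim}\label{cl:cut}
$(\rho(u)+\rho(v))\cdot\Pr[u\text{ and }v\text{ are separated}]=O(a^4L)\cdot d(u,v)$.
\end{claim}
\begin{proof}
We show that the probability is at most $\eta(1+\ln2k)$. This is trivial if $\eta\ge1$, so assume $\eta<1$. For $x\in[0,1)$, let
\[
A(x)=\{c\in S:\max\{g_c(u),g_c(v)\}>x\},\qquad h(x)=\ln|A(x)|.
\]
Since $u\in A(x)\subseteq\near[u]\cup\near[v]$, we have $0\le h(x)\le\ln2k$.

Condition on a value $\theta<1-\eta$, and let $c$ be the first member of $A(\theta)$ in the random order. If $c\in A(\theta+\eta)$, then both $g_c(u)$ and $g_c(v)$ exceed $\theta$ by Claim~\ref{cl:bump}, and both terminals join $c$. So the conditional probability of separation is at most
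\[
1-\frac{|A(\theta+\eta)|}{|A(\theta)|}\le h(\theta)-h(\theta+\eta).
\]
Averaging over $\theta$, the probability of separation is at most
\[
\eta+\int_0^{1-\eta}h(x)\,dx-\int_\eta^1h(x)\,dx\le\eta+\int_0^\eta h(x)\,dx\le\eta(1+\ln2k).
\]
By Claim~\ref{cl:near}(a), $\rho(u)+\rho(v)\le2a\,r_0+a\,d(u,v)$. The product in the claim is therefore at most $12a^4(1+\ln2k)\,d(u,v)+a\,d(u,v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
Let $\pi$ be an optimal plan for $b$. Its restriction to a cluster is a partial plan, and the units that it leaves behind are exactly those on separated pairs. Summing~\eqref{eq:local} over the clusters gives
\[
\cost_\delta(f_1)+\frac{M(y)}L\le a\OPT(b)+\frac1L\sum_{(u,v)\text{ separated}}\pi(u,v)\,(\rho(u)+\rho(v)).
\]
Take expectations and apply Claim~\ref{cl:cut}.
\end{proof}

\section{Lipschitz Sparsifiers}\label{sec:sparsifier}

This section proves Lemma~\ref{lem:sparsifier} and Theorem~\ref{thm:sparsifier}. Write $W=t(X)$.

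\paragraph{Intuition behind the proof.} Suppose that $\Gamma$ is $D$-regular and has unit weights. We attach every node to a nearby first-level center, and we use about $W/D^{7/8}$ such centers. If balls of radius $3$ contain fewer than $D^{3/2}$ nodes, then only $W/D^{1/4}$ pairs of centers are within distance $3$, and we keep all of them.

If the balls are larger, we can attach every node to one of only $W/D^{3/2}$ second-level centers. Up to an additive constant, an admissible function is determined by its values at these centers. So there are only about $\exp(WD^{-3/2}\log R)$ essentially different functions. We now sample edges at rate $D^{-5/4}$, which keeps $O(W/D^{1/4})$ of them. By a union bound, the sample rules out every function that jumps across much more than $WD^{-1/4}\log R$ edges.

Random centers and the split into small and large balls are familiar from distance oracles~\cite{TZ}. Sampling constraints so that few others are violated goes back to Clarkson~\cite{Clarkson}, and union bounds over all solutions underlie cut sparsification~\cite{Karger}. Here the centers make the union bound so cheap that a linear-size sample leaves a sublinear number of violations.

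\subsection{Algorithm Description}

Let $D_0$ be the least power of two that is at least $(13\ln(2R+1)/\varepsilon)^4$. Loops and repeated edges are discarded below.

\begin{enumerate}
\item Every node $v$ receives two independent exponential random variables $\alpha(v)$ and $\beta(v)$, each of rate $t(v)$. Let $p(v)$ minimize $\alpha$ over $\Gamma[v]$, and let $q(v)$ minimize $\beta$ over $\Gamma'[v]$. Add the edges $\{v,p(v)\}$ and $\{v,q(v)\}$ to $H$. Write $\bar v=q(p(v))$.
\item The \emph{class} of an edge $uv$ of $\Gamma$ is the largest power of two $D$ with $D\le\min\{t(\Gamma[u]),t(\Gamma[v])\}$. Each edge $uv$, of class $D$, is handled by the first rule that applies.
\begin{description}
\item[Type 1.] If $D<D_0$ or $\max\{\alpha(p(u)),\alpha(p(v))\}>D^{-7/8}$, add $uv$ to $H$.
\item[Type 2.] If $\max\{\beta(\bar u),\beta(\bar v)\}>D^{-3/2}$, add $\{p(u),p(v)\}$ to $H$.
\item[Type 3.] Otherwise, add $uv$ to $H$ independently with probability $1-\exp(-t(u)t(v)D^{-5/4})$.
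\end{description}
\end{enumerate}
In the second rule, $p(u)$ and $p(v)$ are within distance $3$ in $\Gamma$. Hence $H\subseteq\Gamma'$.

\subsection{Size}

We use two properties of exponential variables, which hold for $\beta$ as well:
\[
\Pr[\alpha(v)\le x]\le t(v)\,x,\qquad\Pr\Bigl[\min_{v\in A}\alpha(v)>x\Bigr]=e^{-t(A)x}.
\]
Also, the edges of class $D$ have total weight at most $2DW$. Indeed, each has an endpoint $u$ with $t(\Gamma[u])<2D$, and the edges at such a node weigh at most $2D\,t(u)$. In particular, there are at most $2DW$ of them. All sums over $D$ below range over powers of two.

\begin{claim}\label{cl:size}
$\E\,|E(H)|=O(D_0W)$.
\end{claim}
\begin{proof}
Step 1 adds at most $2W$ edges, and the classes below $D_0$ add $O(D_0W)$. An edge of class $D\ge D_0$ has type 1 with probability at most $2\exp(-D^{1/8})$. These edges contribute at most $\sum_D4DW\exp(-D^{1/8})=O(W)$ in expectation.

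Consider an edge added by the second rule in class $D$. Its endpoints can be named $x,x'$ so that $x'\in\Gamma'[x]\setminus\{x\}$, both $\alpha$-values are at most $D^{-7/8}$, and all $\beta$-values on $\Gamma'[x]$ exceed $D^{-3/2}$. Put $s_x=t(\Gamma'[x])$. The expected number of such ordered pairs is at most
\[
\sum_xt(x)\,D^{-7/4}\,s_x\exp\bigl(-s_xD^{-3/2}\bigr)\le\sum_xt(x)\,D^{-7/4}D^{3/2}=WD^{-1/4}.
\]
The third rule adds at most $2DW\cdot D^{-5/4}=2WD^{-1/4}$ edges of class $D$ in expectation. Both bounds sum to $O(W)$ over all $D$.
\end{proof}

\subsection{Correctness}

\begin{claim}\label{cl:viol}
$\E[\viol(H)]\le\varepsilon W$.
\end{claim}
\begin{proof}
An admissible function changes by at most $1$ across an edge of type 1. It changes by at most $3$ across an edge $uv$ of type 2, because of the walk $u,p(u),p(v),v$ in $H$. So only type 3 matters.

Fix a class $D\ge D_0$. Condition on $\alpha$ and $\beta$, which determine the types, and let
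\[
B=\{x\in X:\beta(x)\le D^{-3/2}\},\qquad\Lambda=|B|\ln(2R+1).
\]
Every type-3 edge $uv$ of class $D$ has $\bar u,\bar v\in B$. A \emph{pattern} is a function $\psi\colon B\to\{-R,\dots,R\}$, so there are $e^\Lambda$ patterns. A type-3 edge $uv$ of class $D$ is \emph{bad} for $\psi$ if $|\psi(\bar u)-\psi(\bar v)|>5$. A pattern \emph{survives} if the third rule samples none of its bad edges. Let $Y_D$ be the largest total weight of bad edges of a surviving pattern.

If the bad edges of a pattern weigh $x$, then it survives with probability $\exp(-xD^{-5/4})$. A union bound gives $\Pr[Y_D\ge x]\le\exp(\Lambda-xD^{-5/4})$. Integrating, the conditional expectation of $Y_D$ is at most $(\Lambda+1)D^{5/4}$. If $B$ is empty then $Y_D=0$, and otherwise $\Lambda\ge1$. In both cases the conditional expectation is at most $2\Lambda D^{5/4}$. Since $\E|B|\le WD^{-3/2}$, we get
\begin{equation}\label{eq:YD}
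\E[Y_D]\le2W\ln(2R+1)\,D^{-1/4}.
\end{equation}

Now let $\phi$ be any admissible function, and let $\psi$ be the restriction of $\lfloor\phi\rfloor$ to $B$. The edges from Step 1 give $|\phi(v)-\phi(\bar v)|\le2$ for all $v$. Consider a type-3 edge $uv$ of class $D$.
\begin{itemize}
\item If $uv$ is sampled, then $|\phi(\bar u)-\phi(\bar v)|\le5$. The floors then differ by at most $5$, so $uv$ is not bad. Hence $\psi$ survives.
\item If $|\phi(u)-\phi(v)|>10$, then $|\phi(\bar u)-\phi(\bar v)|>6$, so $uv$ is bad.
\end{itemize}
It follows that $\viol(H)\le\sum_{D\ge D_0}Y_D$. By~\eqref{eq:YD} and $2/(1-2^{-1/4})<13$,
\[
\E[\viol(H)]\le13\,W\ln(2R+1)\,D_0^{-1/4}\le\varepsilon W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparsifier} and Theorem~\ref{thm:sparsifier}]
The lemma is the combination of Claims~\ref{cl:size} and~\ref{cl:viol}. For the theorem, apply the lemma with unit weights, $\Gamma'=\Gamma^3$, and $\varepsilon/3$. By Markov's inequality, with positive probability neither quantity exceeds three times its expectation.
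\end{proof}

\section{Terminal Reduction}\label{sec:stage}

We now combine the two building blocks to prove Lemma~\ref{lem:stage}.

\subsection{Algorithm Description}

\begin{enumerate}
\item Compute $f_1$ and $y=b-\partial f_1$ by Lemma~\ref{lem:mass}. If $y=0$, output $f_1$ and $T=\emptyset$. Otherwise let $M=M(y)$ and $X=\{v:y(v)\ne0\}$, and set
\[
t(v)=\left\lceil\frac{m\,\rho(v)\,|y(v)|}M\right\rceil\quad\text{for }v\in X.
\]
Then $t(X)\le2m$.
\item For every power of two $w\ge1$, let
\[
X_w=\{v\in X:3aw<\rho(v)\le Lw\}.
\]
Two nodes of $X_w$ are adjacent in $\Gamma_w$ if their $\delta$-distance is at most $w$, and in $\Gamma'_w$ if it is at most $3aw$. Then $\Gamma_w^3\subseteq\Gamma'_w\subseteq\near$. Construct $H_w\subseteq\Gamma'_w$ by Lemma~\ref{lem:sparsifier}, with $R=L$ and $\varepsilon=L^{-2}$. Let $H=\bigcup_wH_w$.
\item Abort if $H$ has more than $C_0mL^9$ edges, where $C_0$ is a large absolute constant. Otherwise the coordinator collects $H$. It finds a flow $f_2$ on the edges of $H$ that minimizes
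\[
\Phi=\cost_\delta(f_2)+M(y-\partial f_2).
\]
\item Sample each terminal independently with probability $1/\sqrt k$. Let $T$ consist of the sampled terminals and of every terminal $v$ for which $N_k(v)$ contains no sampled one. Abort if $|T|>20m/\sqrt k$.
\item Each terminal $v\notin T$ moves its entry of $y-\partial f_2$ to a member of $T\cap N_k(v)$. Call this flow $f_3$, and output $f=f_1+f_2+f_3$ and $T$.
\end{enumerate}

The problem in Step 3 is an uncapacitated minimum-cost flow problem. To see this, give the edges of $H$ the costs $\delta$, and add a root of demand zero that is joined to each $v\in X$ at cost $\rho(v)$. There is an integral optimal solution supported on a forest, so we may assume that $f_2$ has at most $m$ pairs. Linear programming duality, with the potential of the root fixed to zero, gives
\begin{equation}\label{eq:dual}
\Phi=\max\Bigl\{\sum_{v\in X}y(v)\phi(v)\;:\;|\phi(u)-\phi(v)|\le\delta(u,v)\text{ for }uv\in E(H),\ \ |\phi(v)|\le\rho(v)\text{ for }v\in X\Bigr\}.
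\end{equation}
None of the three flows carries more than $\|b\|_1$ units on a pair. Hence all numbers fit in $O(1)$ words during a constant number of stages.

\subsection{Complexity}

The coordinator knows $y$ and $\rho$, so it can compute and distribute $t$. It also draws the values $\alpha$ and $\beta$. The same values serve all scales $w$, since we only add up expectations over the scales. The construction only compares these values with each other and with the thresholds $D^{-7/8}$ and $D^{-3/2}$. It is therefore enough to send each terminal the ranks of its two values and their positions among the thresholds, which takes $O(1)$ words.

A terminal lies in at most $\lceil\log_2L\rceil$ sets $X_w$, and all graphs $\Gamma'_w$ are subgraphs of $\near$. After $O(1)$ exchanges along $\near$, both endpoints of each edge of $\Gamma_w$ know its class and its type. For an edge $uv$ of type 2, node $u$ tells its neighbor $p(u)$ to add the edge to $p(v)$. A terminal receives at most $k^2$ such requests per scale. Thus Step 2 takes $O(1)$ light steps, after which every terminal knows its fewer than $k$ edges in $H$.

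In Step 3, the coordinator first learns the degrees in $H$. If it does not abort, it schedules the edges into a batch of $O(1+mL^9/n)$ light steps. Steps 4 and 5 take $O(1)$ light steps.

\subsection{Correctness}

Condition on the outcome of Step 1, with $y\ne0$. We have $\sum_wt(X_w)\le2m\lceil\log_2L\rceil\le2mL$. Lemma~\ref{lem:sparsifier} therefore gives
\begin{equation}\label{eq:H}
\E\,|E(H)|=O(mL^8\log^5L)=O(mL^9),\qquad\E\Bigl[\sum_w\viol(H_w)\Bigr]\le\frac{2m}L.
\end{equation}

Let $\phi$ attain the maximum in~\eqref{eq:dual}. Call an edge $uv$ of $\Gamma_w$ \emph{stretched} if $|\phi(u)-\phi(v)|>30aw$. Let $Z$ be the set of endpoints of stretched edges, over all $w$.

\begin{claim}\label{cl:Z}
$\E\bigl[\sum_{v\in Z}\rho(v)|y(v)|\bigr]\le4M/L$.
\end{claim}
\begin{proof}
Every edge of $H_w$ has $\delta$-length at most $3aw$, and $|\phi|\le Lw$ on $X_w$. So the restriction of $\phi/(3aw)$ to $X_w$ is admissible for $H_w$. The stretched edges of $\Gamma_w$ thus weigh at most $\viol(H_w)$. This holds although $\phi$ depends on $H$, because $\viol$ is a maximum over all admissible functions. Since $t(u)+t(v)\le2t(u)t(v)$, we obtain
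\[
\sum_{v\in Z}\rho(v)|y(v)|\le\frac Mm\,t(Z)\le\frac{2M}m\sum_w\viol(H_w).
\]
Now apply~\eqref{eq:H}.
\end{proof}

\begin{claim}\label{cl:pair}
For all distinct $u,v\in X$,
\[
|\phi(u)-\phi(v)|\le60a^3d(u,v)+\frac{60a^2}L\bigl(\rho(u)+\rho(v)\bigr)+\rho(u)\mathbf 1_{u\in Z}+\rho(v)\mathbf 1_{v\in Z}.
\]
\end{claim}
\begin{proof}
Let $w$ be the least power of two that is at least $\max\{\delta(u,v),\rho(u)/L,\rho(v)/L\}$. Then $w\ge1$, and the first two terms on the right add up to at least $30a^2w$. There are two cases.
\begin{itemize}
\item Both $\rho(u)$ and $\rho(v)$ exceed $3aw$. Then $uv$ is an edge of $\Gamma_w$. If it is not stretched, then $|\phi(u)-\phi(v)|\le30aw$. If it is stretched, then $u,v\in Z$, and we use $|\phi(u)-\phi(v)|\le\rho(u)+\rho(v)$.
\item One of them, say $\rho(u)$, is at most $3aw$. By Claim~\ref{cl:near}(a), $\rho(v)\le a(3aw+w)\le4a^2w$. Hence $|\phi(u)-\phi(v)|\le\rho(u)+\rho(v)\le7a^2w$.\qedhere
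\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stage}]
Let $\pi$ be an optimal plan for $y$. The pairs of $\pi$ at a node $v$ carry $|y(v)|$ units in total. By~\eqref{eq:dual} and Claim~\ref{cl:pair},
\[
\Phi=\sum_{u,v}\pi(u,v)\bigl(\phi(u)-\phi(v)\bigr)\le60a^3\OPT(y)+\frac{60a^2M}L+\sum_{v\in Z}\rho(v)|y(v)|.
\]
Step 5 moves each unit at $v$ over a $\delta$-distance of at most $\rho(v)$. Therefore $\cost_\delta(f_2)+\cost_\delta(f_3)\le\Phi$. By Claims~\ref{cl:Z} and~\ref{cl:flows}(b),
\[
\E[\cost_\delta(f)\mid f_1]\le\cost_\delta(f_1)+60a^3\bigl(\OPT(b)+\cost_\delta(f_1)\bigr)+(60a^2+4)\frac{M(y)}L,
\]
where $f$ denotes the flow that would result if the algorithm never aborted. The bound also holds when $y=0$. Lemma~\ref{lem:mass} now gives $\E[\cost_\delta(f)]=O(a^7)\OPT(b)$.

We also have $\E|T|\le m/\sqrt k+me^{-\sqrt k}\le2m/\sqrt k$. Choose $C_0$ to be ten times the constant in the first bound of~\eqref{eq:H}. By Markov's inequality, each of the two aborts has probability at most $1/10$. So does the event that $\cost_\delta(f)$ exceeds ten times its expectation.

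Finally, each of $f_1,f_2,f_3$ has at most $m$ pairs, and Step 5 ensures that $b-\partial f$ vanishes outside $T$.
\end{proof}

\section{Transshipment Approximation}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Fix $j$, and let $k_i=\lceil\log^{(i)}n\rceil^{20}$ for $1\le i\le j$. We first describe one copy of the algorithm.

Start with $S=V$, and apply Lemma~\ref{lem:stage} with the $j+3$ parameters
\[
k_j,\ k_{j-1},\ \dots,\ k_1,\ \lceil n^{1/3}\rceil,\ \lceil n^{1/3}\rceil,\ \lceil n^{1/3}\rceil.
\]
After each stage, replace $b$ by $b-\partial f$ and $S$ by $T$. Skip the remaining stages as soon as $|S|\le\sqrt n$. This guarantees $k\le|S|$ in every stage that is run. If all stages are run, then at the end
\[
|S|\le\frac{20n}{\log^{10}n}\cdot\frac{20^3}{\sqrt n}\le\sqrt n.
\]
In one light step, the coordinator then learns $\delta$ on $S\times S$. It finds a plan of least $\delta$-cost for the remaining demand. Let $F$ be the sum of this plan and the flows of all stages. Then $F$ has $O(n)$ pairs, and $\partial F$ is the input demand.

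\paragraph{Round complexity.} In the first stage, $m=n$ and $L=O(\log^{(j+1)}n)$. Its batch has $O(L^9)\subseteq O(\log^{(j)}n)$ light steps. After the stage with parameter $k_i$, there are at most $20n/(\log^{(i)}n)^{10}$ terminals. If $i\ge2$, the next stage has $L=O(\log^{(i)}n)$. If $i=1$, all later stages have $L=O(\log n)$. So $mL^9=O(n)$ in every stage but the first, and the total is $O(\log^{(j)}n)$ rounds.

In $\clique[\log^2n]$, we take $j=1$. The $O(\log n)$ light steps of the first batch can then be executed side by side, so the total is $O(1)$ rounds.

\paragraph{Approximation factor.} With probability at least $2^{-(j+3)}$, no stage aborts and every stage meets the cost bound of Lemma~\ref{lem:stage}. By Claim~\ref{cl:flows}(b), each stage then multiplies the optimum of the remaining demand by at most $O(a^7)$. The final plan has $\delta$-cost at most $a$ times the remaining optimum. For the input demand $b$, we conclude that
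\[
\cost_\delta(F)=O\bigl(a^{7(j+3)+1}\bigr)\cdot\OPT(b)=O(a^{7j+22})\cdot\OPT(b).
\]

\paragraph{Success probability.} Run $\Theta(\log n)$ independent copies with distinct coordinators. They use only light steps, so the round bounds are unchanged. The coordinators of the copies that did not abort announce $\cost_\delta(F)$, and the smallest value is selected. W.h.p., this value exists and satisfies the bound above. It is always at least $\OPT(b)$, and it serves as the cost estimate. The selected coordinator turns $F$ into a plan by Claim~\ref{cl:flows}(a). The plan has $O(n)$ pairs, so it can be made known to all nodes in $O(1)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Theorem~\ref{thm:apsp} to obtain $\delta$ with $a=7^4+1$. Then apply Theorem~\ref{thm:reduction} with $j=3$.
\end{proof}

\section{Perfect Matching Approximation}\label{sec:matching}

For an even set $U\subseteq V$, let $\OPT(U)$ be the least $d$-cost of a perfect matching of $U$. For a multiset $F$ of unordered pairs, let $\odd(F)$ be the set of its nodes of odd degree. Splitting $F$ into paths and cycles gives a perfect matching of $\odd(F)$ of cost at most $\cost(F)$. Consequently,
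\[
\OPT(U\mathbin\triangle\odd(F))\le\OPT(U)+\cost(F).
\]
These two facts take the place of Claim~\ref{cl:flows}. The problem is easier than transshipment, because two units that meet at a node always cancel. As a result, plain sampling can replace the Lipschitz sparsifier.

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
It suffices to prove the analogue of Lemma~\ref{lem:stage}, since Section~\ref{sec:main} then applies unchanged. Given an even set $U\subseteq S$, we find a multiset $F$ of $O(m)$ pairs with $U\mathbin\triangle\odd(F)\subseteq T$ and $\E[\cost_\delta(F)]=O(a^7)\OPT(U)$.

\paragraph{Step 1: Mass reduction.} Use the partition of Section~\ref{sec:mass}. In each cluster $C$, choose a partial matching of $U\cap C$ that minimizes its $\delta$-cost plus a penalty of $\rho(v)/L$ for each unmatched $v$. Let $F_1$ be the union of these matchings, let $X$ be the set of unmatched nodes of $U$, and let $M=\sum_{v\in X}\rho(v)$. Comparing with an optimal matching and using Claim~\ref{cl:cut} gives
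\[
\E[\cost_\delta(F_1)+M/L]=O(a^4)\OPT(U).
\]

\paragraph{Step 2: A sparse instance.} Let $P$ contain each node of $X$ independently with probability $1/L$. For $v\in X$, let $\delta(v,P)=\min_{x\in P}\delta(v,x)$ and $\sigma(v)=\min\{\rho(v),\delta(v,P)\}$. Let $H\subseteq\near$ join $u,v\in X$ if $\delta(u,v)<\min\{\sigma(u),\sigma(v)\}$. When $X$ is sorted by $\delta(v,\cdot)$, all neighbors of $v$ come before the first member of $P$. Hence $\E\,|E(H)|\le mL$.

The coordinator collects $H$. It finds a partial matching $F_2$ in $H$ that minimizes $\Phi$, the sum of $\cost_\delta(F_2)$ and of $\sigma(v)$ over the unmatched $v\in X$. We claim that $\Phi\le3a^2\OPT(X)$.

Take an optimal matching of $X$ and keep its pairs that lie in $H$. A dropped pair $uv$ has, say, $\sigma(u)\le\delta(u,v)\le a\,d(u,v)$. Claim~\ref{cl:near}(a) and the triangle inequality give $\sigma(v)\le a(\sigma(u)+d(u,v))\le2a^2d(u,v)$. So every pair, kept or dropped, contributes at most $3a^2d(u,v)$.

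\paragraph{Step 3: Moving to the hitting set.} Join each unmatched $v\notin P$ with $\sigma(v)=\delta(v,P)$ to a closest member of $P$. Every node that still has the wrong parity now lies in $P$, or is unmatched and has $\sigma(v)=\rho(v)$. Choose $T$ as in Section~\ref{sec:stage}, and join each such node $v\notin T$ to a member of $T\cap N_k(v)$.

Steps 2 and 3 have total $\delta$-cost at most $\Phi+\sum_{v\in P}\rho(v)$. Given Step 1, the expectation of this quantity is at most $3a^2\OPT(X)+M/L$. Since $\OPT(X)\le\OPT(U)+\cost(F_1)$, the expected $\delta$-cost of all three steps is $O(a^6)\OPT(U)$. The abort rules, the use of Markov's inequality, and the count of light steps are as in Section~\ref{sec:stage}.
\end{proof}

\section{Discussion}

Once distances are approximated, a constant approximation of transshipment or perfect matching takes almost no further rounds. With $O(\log^2n)$-bit messages, any faster constant approximation of APSP carries over to both problems. In particular, a positive answer to the constant-round question of~\cite{BCCDL} would do so. In the standard model, our reduction spends $O(\log^{(j)}n)$ rounds on collecting the first sparsifier, and we do not know whether this is necessary.

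The main open problem is a $(1+\varepsilon)$-approximation in $\poly(\log\log n)$ rounds. Two parts of our approach lose constant factors: the commitment to partial flows and the detours through centers. For metrics with distances $1$ and $2$, such an algorithm would approximate maximum bipartite matching up to $O(\varepsilon n)$ edges, so it may need techniques like those of~\cite{GGKMR}.

Theorem~\ref{thm:sparsifier} is not tied to any model of computation. It would be interesting to find its best possible parameters, and to see whether it helps with flow problems in streaming, or with flows that have capacities.

\end{document}
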